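\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}
\newcommand{\tD}{{}^3\!D_4}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}

\begin{document}

\title{Groups of Lie type and rational functions in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finite simple classical group, and every simple group $G_2(q)$ or $\tD(q)$, is the monodromy group of a rational function in its defining characteristic. For the two exceptional families we give the functions in closed form. This settles the genus zero problem in defining characteristic for all Lie types other than $F_4$, ${}^2\!F_4$, $E_6$, ${}^2\!E_6$, $E_7$ and $E_8$.
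\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper is about the finite simple groups that arise from maps $\mathbb P^1\to\mathbb P^1$ in characteristic $p$. We construct such maps for all classical groups and for two families of exceptional groups of rank two, by finding rational quotients of curves on which these groups act.

Fix an algebraically closed field $k$ of characteristic $p>0$, and a power $q$ of $p$. For a rational function $f\in k(z)$ with $f'\ne0$, the \emph{monodromy group} $\Mon(f)$ is the Galois group of the equation $f(z)=t$ over $k(t)$. Our results are as follows.

\begin{theorem}[Classical groups]
\label{iclass}
Let $S$ be a simple linear, symplectic, unitary or orthogonal group over $\F_q$, of any dimension and type. There is a rational function $f\in k(z)$ with $\Mon(f)\simeq S$ whose only branch point is~$\infty$.
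\end{theorem}

\begin{theorem}[Type $G_2$]
\label{iG2}
Suppose $q\ge3$. The polynomial
$$
  z^{q^7}+t^q\bigl(z^{q^5}+z^{q^4}\bigr)-t\bigl(z^{q^3}+z^{q^2}\bigr)-z
$$
has Galois group $G_2(q)$, both over $\F_q(t)$ and over $k(t)$. The rational function $f$ defined by
$$
  f(z^{q-1})=-\,\frac{\sum_{i=0}^3 z^{q^i(q^3+1)}+\sum_{i=0}^2 z^{q^i(q^4+1)}}
  {\bigl(z^{q^3}+z^{q^2}\bigr)^{q+1}}
$$
has degree $(q^6-1)/(q-1)$ and monodromy group $G_2(q)$. Its only branch point is $\infty$.
\end{theorem}

\begin{theorem}[Type $\tD$]
\label{iD4}
For any $q$, let
$$
  r(s)=-s+\frac{(1-s)^{q^3+q+1}}{s^{q^3}}
        -\frac{(1-s)^{q^5+q^3+q^2+q+1}}{s^{q^5+q^4+q^3+q^2}}.
$$
The rational function
$$
  f(s)=\Bigl(\frac{s^{q^2}}{1-s}\Bigr)^{q+1}\,r(s)^{q^4-q^2+1}
$$
has degree $(q+1)(q^8+q^4+1)$ and monodromy group $\tD(q)$. Its only branch points are $0$ and $\infty$.
\end{theorem}

The motivation is the genus zero problem: which simple groups are composition factors of monodromy groups of rational functions? In characteristic $0$ there are only finitely many besides the cyclic and alternating groups. This was conjectured by Guralnick and Thompson \cite{GT}, and the proof was completed by Frohardt and Magaard \cite{FM}. In characteristic $p$, Guralnick's version of the conjecture \cite{Gur} has to set aside the groups of Lie type in characteristic $p$ as well, which raises the question of which of these occur.

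Abhyankar's `nice equations' \cite{Ab1,Ab2,Ab3,Ab4} give examples for the linear and symplectic groups, the unitary groups of odd dimension and the orthogonal groups of minus type; see also Elkies \cite{Elk} and Conway--McKay--Trojan \cite{CMT}. Theorem \ref{iclass} covers these cases together with all the other classical groups. Among the exceptional groups, the only infinite families previously known to occur are, as far as we are aware, the Suzuki and Ree groups ${}^2\!B_2(q)$ and ${}^2G_2(q)$, both of rank one. Their Deligne--Lusztig curves have two non-regular orbits, and have a rational quotient by a $p$-subgroup \cite[Ch.~12]{HKT}. Combined with these two families, our theorems give:

\begin{corollary}
Every finite simple group of Lie type\footnote{We do not count the derived subgroups of $B_2(2)$, $G_2(2)$, ${}^2G_2(3)$ and ${}^2\!F_4(2)$.} in characteristic $p$, except possibly those of types $F_4$, ${}^2\!F_4$, $E_6$, ${}^2\!E_6$, $E_7$ and $E_8$, is the monodromy group of a rational function over $k$ with at most two branch points.
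\end{corollary}

\begin{remark}
We do not decide whether the six remaining families occur. The difficulty lies in the genus, not in the group. All simple groups of Lie type in characteristic $p$ are Galois groups of \'etale covers of $\A^1$, by a theorem of Nori \cite{Kam}, and Malle \cite{Mal} has given explicit polynomials with Galois group $G_2(q)$.
\end{remark}

\subsection*{Outline}

As in Nori's construction, our curves are preimages of a line under the Lang isogeny; Section \ref{slang} collects the facts that we need about them. In Section \ref{srat} the line is a suitably placed root subgroup, and we show that the quotient by the stabiliser of a vector is rational. The invariant quadratic form is used here to make the equation linear in $t$, in the spirit of Abhyankar's factorisations in \cite{Ab4}. Sections \ref{sclass} and \ref{sG2} deduce Theorems \ref{iclass} and \ref{iG2}. Theorem \ref{iD4} is proved in Section \ref{sD4}; there we use the quadrics through the orbit of root vectors, and divide by a torus of order $q^4-q^2+1$. Section \ref{sex} writes out the two smallest exceptional cases.

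\subsection*{Notation}
The following notation is fixed from now on.

\smallskip
\begin{tabular}{ll}
$V_0$, $V$ & a finite-dimensional $\F_q$-vector space, and $V=V_0\otimes k$.\\
$F$ & the Frobenius $v\otimes c\mapsto v\otimes c^q$ of $V$, with fixed points $V_0$;\\
 & it acts on $\GL(V)$ by $F(g)=FgF^{-1}$.\\
$G$ & a connected $F$-stable closed subgroup of $\GL(V)$.\\
$G^F$ & the finite group of fixed points of $F$ on $G$.\\
$x(t)$ & a morphism $\A^1\to G$ with $x(0)=1$.
\end{tabular}

\smallskip\noindent
A vector $e\in V$ is \emph{cyclic} if $e,Fe,F^2e,\dots$ span $V$. Equivalently, $e$ lies in none of the finitely many $F$-stable hyperplanes.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lang covers of the affine line}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{slang}

By Lang's theorem \cite{Lan}, the map $g\mapsto F(g)g^{-1}$ is a finite \'etale Galois cover $G\to G$, with group $G^F$ acting on the right. Pull it back along $x$ to obtain the $G^F$-torsor
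$$
  \{(t,g)\in\A^1\times G \mid F(g)=x(t)g\}\longrightarrow\A^1.
$$
Write $X$ for the connected component of $(0,1)$, and $\Gamma=\Gamma(x)\subset G^F$ for its stabiliser. Thus $X\to\A^1$ is an \'etale Galois cover with group $\Gamma$, and $h\in G^F$ lies in $\Gamma$ if and only if $(0,h)\in X$. We study $X$ through the curve
$$
  \cV=\{(t,v)\in\A^1\times V\mid Fv=x(t)v\},
$$
whose fibre over $t=0$ is $V_0$.

\begin{lemma}
\label{lang}
\noindent\par\noindent
\begin{enumerate}
\item $\Gamma$ is generated by elements of $p$-power order.
\item $\cV\to\A^1$ is finite \'etale. Its component through $v_0\in V_0$ is isomorphic to $X/\Stab_\Gamma(v_0)$, and meets $V_0$ in the orbit $\Gamma v_0$.
\item Suppose that this component is rational and that $\Gamma$ is quasisimple. Let $P$ be a proper subgroup of $\Gamma$ containing $\Stab_\Gamma(v_0)$ and the centre $Z(\Gamma)$. Then $X/P\to\A^1$ is given by a rational function with monodromy group $\Gamma/Z(\Gamma)$, whose only branch point is $\infty$.
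\end{enumerate}
\end{lemma}

\begin{proof}
(1) The affine line has no non-trivial connected \'etale Galois covers of degree prime to $p$.

(2) In a basis of $V_0$, the equations express the $q$th power of each coordinate of $v$ as a linear form in $v$, and their Jacobian matrix in $v$ is $-x(t)$. So $\cV\to\A^1$ is finite \'etale of degree $|V_0|$. For $(t,g)\in X$, the map $v_0\mapsto gv_0$ is a bijection from $V_0$ to the fibre over $t$. Hence $\cV\simeq(X\times V_0)/\Gamma$.

(3) The curve $X/P$ is rational by L\"uroth's theorem, and is finite \'etale over $\A^1$. The largest normal subgroup of $\Gamma$ inside $P$ is $Z(\Gamma)$.
\end{proof}

\begin{lemma}
\label{generic}
Let $E$ be an irreducible variety with an action of $G^F$. Let $(d,t)\mapsto x_d(t)$ be a morphism $E\times\A^1\to G$ with $x_d(0)=1$ and $x_{hd}=hx_dh^{-1}$ for $h\in G^F$. Then $\Gamma(x_d)$ is constant on a dense open subset of $E$, and its value there is a normal subgroup of $G^F$.
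\end{lemma}

\begin{proof}
Form the $G^F$-torsor over $E\times\A^1$, and restrict it to the generic point of $E$. Each connected component of this curve over $k(E)$ maps onto $\A^1$. It therefore contains one of the rational points $(0,h)$, and so is geometrically connected. Over a dense open subset of $E$, the closures of the components are disjoint, cover the torsor and have geometrically connected fibres \cite[9.7.7]{EGA}. On this subset, whether $(0,h)$ lies on the component of $(0,1)$ does not depend on $d$. This proves the first claim. The second follows because $\Gamma(x_{hd})=h\Gamma(x_d)h^{-1}$.
\end{proof}

\begin{lemma}
\label{addline}
If $e\in V$ is cyclic, there is an isomorphism of varieties
$$
  u:\A^1\longrightarrow\{v\in V\mid Fv-v\in ke\}.
$$
In particular, $Fu(z)-u(z)=A(z)e$ for a polynomial $A\in k[z]$.
\end{lemma}

\begin{proof}
Let $n=\dim V$. Any $n$ consecutive vectors $F^ie$ form a basis of $V$. Let $z_0$ be the linear form with $z_0(e)=1$ and $z_0(F^{-i}e)=0$ for $0<i<n$, and define linear forms
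$$
  z_i(v)=z_0(F^{-i}v)^{q^i}\qquad\qquad(0\le i<n).
$$
The matrix $(z_i(F^je))_{0\le i,j<n}$ is unitriangular. So the $z_i$ are coordinates on $V$, and the line $ke$ is given by $z_1=\dots=z_{n-1}=0$. Since $z_i(Fv)=z_{i-1}(v)^q$, the condition $Fv-v\in ke$ says that $z_i=z_{i-1}^q$ for $0<i<n$. We can take $u(z)=(z,z^q,\dots,z^{q^{n-1}})$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Rational quotients}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{srat}

We now describe two kinds of $x(t)$ for which the components of $\cV$ are rational: transvections and Eichler transformations.

\begin{proposition}
\label{transv}
Let $e\in V$ be cyclic, and let $\lambda$ be a linear form on $V$ with $\lambda(e)=0$ and $V_0\cap\ker\lambda=0$. Suppose
$$
  x(t)v=v+t\lambda(v)e.
$$
Then all non-zero vectors of $V_0$ lie on one component of $\cV$, and this component is rational.
\end{proposition}

\begin{proof}
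By Lemma \ref{addline}, $\cV$ is the plane curve $A(z)=t\lambda(u(z))$. If $z$ is a common zero of $A$ and $\lambda\circ u$, then $u(z)\in V_0\cap\ker\lambda=0$. So the only components are $v=0$ and the closure of the graph $t=A(z)/\lambda(u(z))$.
\end{proof}

Next, let $Q$ be a quadratic form on $V_0$, extended to $V$. Suppose that its polar form $B(v,v')=Q(v+v')-Q(v)-Q(v')$ is non-zero, and write $V_0^\perp$ for the radical of $B$ on $V_0$. For a vector $d\in V$ such that
\begin{equation}
\label{admiss}
  Q(d)=0,\qquad B(d,Fd)=0,
\end{equation}
put $e=Fd$ and
\begin{equation}
\label{eichler}
  x_d(t)v=v+t\bigl(B(v,d)\,e-B(v,e)\,d\bigr).
\end{equation}
The form $Q$ vanishes on the span of $d$ and $e$, and $v$ is orthogonal to $x_d(t)v-v$. So $x_d$ is a one-parameter group of isometries of $Q$.

\begin{proposition}
\label{orth}
Suppose $d$ is cyclic and satisfies \eqref{admiss}, and take $x=x_d$. With $u$ and $A$ as in Lemma \ref{addline} for $e=Fd$, let
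$$
  Y(z)=B(u(z),d),\qquad R(z)=Q(u(z)).
$$
\begin{enumerate}
\item The substitution $v=u(z)+tY(z)^qd$ identifies $\cV$ with the plane curve
$$
  A(z)-tY(z)+t^qY(z)^{q^2}=0.
$$
\item If $c$ is a value of $Q$ on $V_0\setminus V_0^\perp$, then all $v_0\in V_0\setminus V_0^\perp$ with $Q(v_0)=c$ lie on one component of $\cV$. It is the rational curve
$$
  t=\frac{c-R(z)}{Y(z)^{q+1}}.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
(1) As $B(e,e)=0$, we have
$$
  Y^q=B(Fu,Fd)=B(u+Ae,e)=B(u,e).
$$
Given $(t,v)\in\A^1\times V$, put $v'=v-tB(v,e)d$. Then $B(v',d)=B(v,d)$ and $B(v',e)=B(v,e)$, so $v=v'+tB(v',e)d$. The equation $Fv=x(t)v$ becomes
$$
  Fv'-v'=\bigl(tB(v',d)-t^qB(v',e)^q\bigr)\,e.
$$
This holds if and only if $v'=u(z)$ with $A=tY-t^qY^{q^2}$.

(2) A vector of $V_0$ that is orthogonal to $d$ is orthogonal to all $F^id$, and so lies in $V_0^\perp$. The image of $u$ contains $V_0$ and $B\ne0$, so $Y$ is a non-zero polynomial.

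Suppose that $Y(z)$ vanishes identically on a component of $\cV$. Then $z$ is constant there and $A(z)=0$, so $v=u(z)$ is a constant vector in $V_0^\perp$.

On any other component, the function
$$
  Q(v)=R(z)+tY(z)^{q+1}
$$
satisfies $Q(v)^q=Q(Fv)=Q(x(t)v)=Q(v)$. It is therefore a constant $c\in\F_q$, and the component is the closure of the graph $t=(c-R)/Y^{q+1}$. In particular, it is determined by $c$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classical groups}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{sclass}

In this section we prove Theorem \ref{iclass}. By the standard isomorphisms between classical groups, $S=H/Z(H)$, where $H$ is a quasisimple group of one of the forms
$$
  \SL_n(q),\qquad \Sp_n(q),\qquad \SU_m(q)\ \ (m\ge3),\qquad \Omega(V_0,Q)\ \ (\dim V_0\ge7),
$$
and in the last case $B$ is non-degenerate. For each of them we choose a group $G$, such that $H$ is the subgroup of $G^F$ generated by the elements of $p$-power order, and a family of morphisms $\A^1\to G$ parametrised by a variety~$E$.

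\smallskip
{\bf Linear case.}
Take $G=\SL(V)$ and $E=\{(e,\lambda)\in V\times V^*\mid\lambda(e)=0\}$, with the transvections of Proposition \ref{transv}.

\smallskip
{\bf Symplectic case.}
Take $G=\Sp(V)$ and $E=V$. To $e\in E$ attach the transvections with $\lambda=\langle\,\cdot\,,e\rangle$, where $\langle\,,\rangle$ is the alternating form.

\smallskip
{\bf Unitary case.}
Take $V=k^m\oplus k^m$ with
$$
  F(\xi,\xi')=(\xi'^{(q)},\xi^{(q)}),\qquad Q(\xi,\xi')=\textstyle\sum_i\xi_i\xi_i',
$$
where $(q)$ raises every coordinate to the $q$th power. Let $G=\SL_m$, acting on the second summand by the inverse transpose, so that $V_0\simeq\F_{q^2}^m$ and $G^F=\SU_m(q)$. Let
$$
  E=\{d=(\xi,0)\mid\textstyle\sum_i\xi_i^{q+1}=0\}.
$$
These $d$ satisfy \eqref{admiss}. The isometry $x_d(t)$ of \eqref{eichler} preserves both summands and is unipotent on each, so it lies in $G$.

\smallskip
{\bf Orthogonal case.}
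Take for $G$ the identity component of the orthogonal group of $(V,Q)$, and for $E$ the set of all $d$ satisfying \eqref{admiss}, with $x_d$ as in~\eqref{eichler}.

\smallskip
In each case $G^F$ acts on $E$ in the way required by Lemma \ref{generic}.

\begin{lemma}
\label{Eirr}
In each case $E$ is irreducible. Its general point satisfies the hypotheses of Proposition \ref{transv} (linear and symplectic cases) or Proposition \ref{orth} (unitary and orthogonal cases).
\end{lemma}

\begin{proof}
In the first three cases $E$ is, respectively, a quadric of rank at least $4$, a vector space, and the cone over a smooth projective hypersurface of positive dimension. These are irreducible.

In the orthogonal case let $n=\dim V$. The two equations \eqref{admiss} have differentials $B(\,\cdot\,,d)$ and $B(\,\cdot\,,Fd)$. These are independent unless $d$ lies on one of the finitely many $F$-stable lines, so the singular locus of $E$ has dimension at most $1$. The components of $E$ are cones of dimension at least $n-2$. Two of them would meet in dimension at least $n-4>1$, and their intersection would be singular. So there is only one.

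In the first two cases, neither $e\in W$ (for an $F$-stable hyperplane $W$) nor $\lambda(v_0)=0$ (for $0\ne v_0\in V_0$) holds identically on $E$, and there are finitely many such conditions. In the last two cases $E\cup FE$ spans $V$: in the unitary case $E$ spans the first summand, and in the orthogonal case $E$ contains the singular vectors of $V_0$. So $E$ lies in no $F$-stable hyperplane, and its general point is cyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iclass}]
Take a general point of $E$, and the corresponding $X$ and $\Gamma$. By Lemmas \ref{lang}(1), \ref{generic} and \ref{Eirr}, $\Gamma$ is a normal subgroup of $H$.

Let $\Sigma$ be the set of non-zero vectors of $V_0$ in the linear and symplectic cases, and the set of non-zero vectors of $V_0$ with $Q=0$ in the other two. By Propositions \ref{transv} and \ref{orth}, $\Sigma$ lies on a single component of $\cV$, which is rational. In particular, $\Gamma$ is transitive on $\Sigma$. The centre of $H$ consists of scalars (from $\F_{q^2}$ in the unitary case), and is not transitive on $\Sigma$. As $H$ is quasisimple, it follows that $\Gamma=H$.

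Now apply Lemma \ref{lang}(3) to a vector $v_0\in\Sigma$, with $P$ the stabiliser of the line through $v_0$ (the $\F_{q^2}$-line in the unitary case).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The groups $G_2(q)$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{sG2}

Here we apply Proposition \ref{orth} in dimension $7$, with a vector $d$ for which $x_d(t)$ also preserves a trilinear form.

Let $V=k^7$, with basis $e_i$ and coordinates $z_i$ indexed by $\Z/7\Z$, and let $F(\sum z_ie_i)=\sum z_i^qe_{i+1}$. The forms
$$
  Q=\sum_{i\in\Z/7\Z}z_iz_{i+3},\qquad
  \varphi=\sum_{i\in\Z/7\Z}z_i\wedge z_{i+2}\wedge z_{i+4}
$$
are invariant under a shift of the indices, so they come from forms on $V_0$. If $p\ne2$, then $B$ is non-degenerate. If $p=2$, its radical is spanned by $\sum e_i$, where $Q=1$. In both cases $V_0^\perp$ has no non-zero singular vectors.

\begin{lemma}
\label{dickson}
The group $G$ of linear maps preserving $Q$ and $\varphi$ is the simple algebraic group of type $G_2$, in its natural $7$-dimensional representation.
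\end{lemma}

\begin{proof}
The change of coordinates
$$
\begin{array}{llll}
  a_1=z_0+z_6,\quad & a_2=z_2+z_5,\quad & a_3=z_4+z_5,\quad & c=z_5,\\[2pt]
  b_1=z_3+z_4, & b_2=z_5+z_6, & b_3=z_1-z_6 &
\end{array}
$$
is invertible over $\Z$. Expanding, one finds that
$$
  Q=\sum_{i=1}^3a_ib_i-c^2,\qquad
  \varphi=a_1\wedge a_2\wedge a_3+b_1\wedge b_2\wedge b_3+\sum_{i=1}^3c\wedge a_i\wedge b_i.
$$
This is Dickson's trilinear form with its associated quadratic form, whose joint isometry group is $G_2$ over every field \cite{Asc}.
\end{proof}

Thus $G^F=G_2(q)$. It acts transitively on the $(q^6-1)/(q-1)$ singular lines through the origin in $V_0$, and their stabilisers are parabolic subgroups.

\begin{lemma}
\label{inG2}
The vector $d=e_6$ is cyclic and satisfies \eqref{admiss}, and $x_d(t)\in G$ for all $t$.
\end{lemma}

\begin{proof}
The first two claims are clear. We have $e=e_0$, $B(\,\cdot\,,d)=z_2+z_3$ and $B(\,\cdot\,,e)=z_3+z_4$. So $x_d(t)$ is the substitution
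$$
  z_0\mapsto z_0+t(z_2+z_3),\qquad z_6\mapsto z_6-t(z_3+z_4),
$$
with the other coordinates fixed. Write $[ij]$ for $z_i\wedge z_j$ and $[ijl]$ for $z_i\wedge z_j\wedge z_l$. Then
$$
  \varphi=z_0\wedge([24]+[25]+[35])+z_6\wedge([13]+[14]+[24])+[135].
$$
This is preserved, because
$$
  (z_2+z_3)\wedge([24]+[25]+[35])=-[234]=(z_3+z_4)\wedge([13]+[14]+[24]).
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{iG2}]
Apply Proposition \ref{orth} with $d=e_6$. We can take $u(z)=(z,z^q,\dots,z^{q^6})$, and then
$$
  A=z^{q^7}-z,\qquad Y=z^{q^3}+z^{q^2},\qquad
  R=\sum_{i=0}^3z^{q^i(q^3+1)}+\sum_{i=0}^2z^{q^i(q^4+1)}.
$$
So $\cV$ is the curve defined by the polynomial in the theorem, whose Galois group over $k(t)$ is therefore $\Gamma\subset G_2(q)$. Moreover, $\Gamma$ is transitive on the non-zero singular vectors of $V_0$. Hence $G_2(q)=\Gamma P$, where $P$ is the parabolic subgroup stabilising a singular line.

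For $q\ge3$ the group $G_2(q)$ is simple. By the theorem of Hering, Liebeck and Saxl \cite{HLS}, it has no factorisation into two proper subgroups one of which is parabolic. Thus $\Gamma=G_2(q)$.

The component of $\cV$ through the non-zero singular vectors is $t=-R/Y^{q+1}$. The curve $X/P$ is its quotient by $\F_q^\times$, which acts by scaling $z$. So $X/P\to\A^1$ is given by the function $f$ of the theorem. Its degree is the index of $P$, and Lemma \ref{lang}(3) gives its monodromy group and branch locus.

Finally, the roots $z$ of the polynomial correspond $\F_q$-linearly to the vectors $v_0\in V_0$, through $u(z)+tY(z)^qd=gv_0$ on $X$. The coordinates of the left-hand side lie in $\F_p[t,z]$. The values of $Q$ and $\varphi$ on the vectors $gv_0$ are their values on the $v_0$, and so lie in $\F_q$. Therefore the Galois group over $\F_q(t)$ acts on $V_0$ preserving $Q$ and $\varphi$. It lies between $\Gamma$ and $G^F$, and is $G_2(q)$ as well.
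\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The groups $\tD(q)$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{sD4}

In this section $V$ will be the Lie algebra of type $D_4$, with $F$ permuting the root vectors in two cycles of length $12$. We write $N=q^4-q^2+1$.

\subsection*{The root system}

The root lattice $\Lambda\subset\Z^4$ of type $D_4$ has the basis
$$
  \theta_0=(1,1,0,0),\quad\theta_1=(1,0,1,0),\quad
  \theta_2=(1,0,0,1),\quad\theta_3=(1,-1,0,0).
$$
Continue the sequence by $\theta_{i+4}=\theta_{i+2}-\theta_i$, so that $\theta_{i+6}=-\theta_i$. The map $w:\theta_i\mapsto\theta_{i+1}$ is an isometry of $\Lambda$ with $w^4-w^2+1=0$. The $24$ roots are the $\theta_i$ and the $\eta_i=\theta_{i+1}-\theta_i$, for $i\in\Z/12\Z$. Their inner products with $\theta_0$ are
$$
\begin{array}{c|rrrrrrrrrrrr}
 i&0&1&2&3&4&5&6&7&8&9&10&11\\ \hline
 (\theta_0,\theta_i)&2&1&1&0&-1&-1&-2&-1&-1&0&1&1\\
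 (\theta_0,\eta_i)&-1&0&-1&-1&0&-1&1&0&1&1&0&1
\end{array}
$$
The map $1-w$ is invertible on $\Lambda$, with inverse $w^2+w^3$. Define
$$
  \varepsilon(\beta,\gamma)=(-1)^{((1-w)^{-1}\beta,\,\gamma)}\qquad\qquad(\beta,\gamma\in\Lambda).
$$
Explicitly,
\begin{equation}
\label{signs}
  \varepsilon(\theta_i,\gamma)=(-1)^{(\theta_{i+2}+\theta_{i+3},\gamma)},\qquad
  \varepsilon(\eta_i,\gamma)=(-1)^{(\theta_i,\gamma)}.
\end{equation}
The function $\varepsilon$ is bimultiplicative and $w$-invariant. Also $\varepsilon(\beta,\beta)=(-1)^{(\beta,\beta)/2}$, because $(1-w)^{-1}+(1-w^{-1})^{-1}=1$. By the Frenkel--Kac construction \cite[\S7.8]{Kac}, the Chevalley algebra of type $D_4$ is therefore $\Lambda\oplus\bigoplus_\beta\Z e_\beta$, with the non-zero brackets
$$
  [h,e_\beta]=(h,\beta)e_\beta,\qquad[e_\beta,e_{-\beta}]=-\beta,\qquad
  [e_\beta,e_\gamma]=\varepsilon(\beta,\gamma)e_{\beta+\gamma}
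$$
for $h\in\Lambda$ and roots $\beta,\gamma,\beta+\gamma$. It has an automorphism given by $h\mapsto wh$ and $e_\beta\mapsto e_{w\beta}$.

Let $V$ be this algebra tensored with $k$, and $F$ the $q$-semilinear extension of the automorphism. Let $G\subset\GL(V)$ be the adjoint Chevalley group, generated by the $x_\beta(t)=\exp(t\operatorname{ad}e_\beta)$. Then $F(x_\beta(t))=x_{w\beta}(t^q)$. As $1-w$ is invertible, $w$ fixes no non-zero class in $\Lambda^*/\Lambda\simeq(\Z/2\Z)^2$, so it induces a triality. Thus $G^F$ is the simple group $\tD(q)$.

Let $T$ be the group of $F$-fixed points of the maximal torus $\Hom(\Lambda,k^\times)$ of $G$. It consists of the characters $\chi$ with $\chi(w\beta)=\chi(\beta)^q$. Since $\Lambda$ is free of rank one over $\Z[w]$ with generator $\theta_0$, the map $\chi\mapsto\chi(\theta_0)$ identifies $T$ with the group of $N$th roots of unity.

\subsection*{The orbit of root vectors}

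Write $\cO\subset V$ for the $G$-orbit that contains the $e_\beta$, and $v_\beta$ for the coefficient of $e_\beta$ in $v\in V$.

\begin{lemma}
\label{quadrics}
Let $\mu$ be a sum of two orthogonal roots. There are three unordered pairs of roots $\{\gamma,\gamma'\}$ with sum $\mu$, and every $v\in\cO$ satisfies
$$
  \sum_{\{\gamma,\gamma'\}}\varepsilon(\gamma,\gamma')\,v_\gamma v_{\gamma'}=0.
$$
\end{lemma}

\begin{proof}
The automorphisms of the root system permute the $24$ vectors $\mu$ transitively. So we can choose an orthonormal basis $\epsilon_1,\dots,\epsilon_4$ in which the roots are $\pm\epsilon_i\pm\epsilon_j$ and $\mu=2\epsilon_1$. The pairs are $\{\epsilon_1+\epsilon_j,\epsilon_1-\epsilon_j\}$ for $j=2,3,4$. They are orthogonal, so $\varepsilon(\gamma,\gamma')=\varepsilon(\gamma',\gamma)$.

In the orthogonal representation with weights $\pm\epsilon_i$, root vectors have totally singular image, and hence so does every $v\in\cO$. Applying $v$ to the basis vector of weight $-\epsilon_1$ and evaluating the quadratic form gives a relation $\sum c_{\gamma,\gamma'}v_\gamma v_{\gamma'}=0$ on $\cO$, with $c_{\gamma,\gamma'}=\pm1$.

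To compare the signs of two pairs $\{\beta,\beta'\}$ and $\{\gamma,\gamma'\}$, consider the root $\delta=\gamma-\beta=\beta'-\gamma'$. Since $(\beta,\gamma')=1$, the vector $e_\beta+e_{\gamma'}$ lies in $\cO$. So does
$$
  x_\delta(1)(e_\beta+e_{\gamma'})
  =e_\beta+e_{\gamma'}+\varepsilon(\delta,\beta)e_\gamma+\varepsilon(\delta,\gamma')e_{\beta'}.
$$
Substituting this into the relation, and using $\beta+\gamma'=\mu-\delta$, we get
$$
  \frac{c_{\gamma,\gamma'}}{c_{\beta,\beta'}}=-\varepsilon(\delta,\mu-\delta)=\varepsilon(\delta,\mu)
  =\frac{\varepsilon(\gamma,\mu)}{\varepsilon(\beta,\mu)}
  =\frac{\varepsilon(\gamma,\gamma')}{\varepsilon(\beta,\beta')}.
$$
\end{proof}

From now on, write $y_i=v_{\theta_i}$ and $z_i=-v_{\eta_i}$.

\begin{corollary}
\label{relations}
On $\cO$, for all $i\in\Z/12\Z$,
\begin{align}
  y_iy_{i+3}&=y_{i+1}z_{i-1}+y_{i+2}z_{i-3},\label{relI}\\
  z_iz_{i+3}&=y_{i+4}z_{i+5}+y_{i+6}z_{i-2}.\label{relII}
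\end{align}
Moreover, $\cO\cap V_0$ is non-empty, and no $y_i$ or $z_i$ vanishes at any of its points.
\end{corollary}

\begin{proof}
We have
$$
  \theta_0+\theta_3=\eta_{-1}+\theta_1=\eta_{-3}+\theta_2,\qquad
  \eta_0+\eta_3=\eta_5+\theta_4=\eta_{-2}+\theta_6.
$$
By \eqref{signs} and the table, $\varepsilon=-1$ on all six pairs. So the relations follow from Lemma \ref{quadrics} and the $w$-invariance of $\varepsilon$.

The orbit $\cO$ is $F$-stable, so it meets $V_0$ by Lang's theorem. On $V_0$ we have $y_{i+1}=y_i^q$ and $z_{i+1}=z_i^q$. If one of these coordinates vanishes at $v\in\cO\cap V_0$, then \eqref{relI} and \eqref{relII} force all of them to vanish. But then $\operatorname{ad}v$ is diagonalisable, whereas it is nilpotent and non-zero for $v\in\cO$.
\end{proof}

\subsection*{The quotient curve}

Take $x(t)=x_{\theta_0}(t)$, and let $X$ and $\Gamma$ be as in Section~\ref{slang}. Fix $v_0\in\cO\cap V_0$. The map $(t,g)\mapsto v=gv_0$ sends $X$ to $\cO$, and makes the $y_i$ and $z_i$ into non-zero functions on $X$.

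\begin{proposition}
\label{formula}
The function
$$
  s=\frac{y_4z_{-1}}{y_2y_5}\in k(X)
$$
satisfies $f(s)=t^N$, where $f$ is the rational function of Theorem \ref{iD4}. The degree of $f$ is $(q+1)(q^8+q^4+1)$.
\end{proposition}

\begin{proof}
The map $x(t)$ does not change the coefficient $v_\beta$ if $(\theta_0,\beta)\le0$. So, by the table, the equation $Fv=x(t)v$ gives
$$
  y_i=y_{i-1}^q\quad(3\le i\le9),\qquad z_i=z_{i-1}^q\quad(0\le i\le5).
$$
As $\theta_2=\theta_0+\theta_4$ and $\varepsilon(\theta_0,\theta_4)=1$, it also gives
\begin{equation}
\label{teq}
  y_1^q=y_2+ty_4.
\end{equation}
Put $y=y_2$. The definition of $s$ and relation \eqref{relI} for $i=2$ say that
$$
  z_{-1}=s\,y^{q^3-q^2+1},\qquad z_1=(1-s)\,y^{q^3-q+1}.
$$
Since $z_1=z_{-1}^{q^2}$, it follows that
\begin{equation}
\label{yeq}
  y^{(q-1)N}=m,\qquad\text{where}\quad m=\frac{1-s}{s^{q^2}}.
\end{equation}

Next, \eqref{relI} for $i=1$ and \eqref{relII} for $i=0$ give
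$$
  y_1=\frac{y_2z_0+y_3z_{-2}}{y_4},\qquad z_{-2}=\frac{z_0z_3-y_4z_5}{y_6}.
$$
Substituting these into \eqref{teq}, we find
\begin{align*}
  t\,y^{q^2-1}&=-1+\frac{y_3z_1}{y_2y_5}+\frac{y_4z_1^{q^3+1}}{y_2y_5y_7}
      -\frac{y_4z_1^{q^5}}{y_2y_7}\\
  &=-s+(1-s)^{q^3+1}y^{q(q-1)N}-(1-s)^{q^5}y^{(q^4-1)N}\\
  &=-s+(1-s)^{q^3+1}m^q-(1-s)^{q^5}m^{q^3+q^2+q+1}\>=\>r(s).
\end{align*}
Taking $N$th powers and using \eqref{yeq} again, $t^N=m^{-(q+1)}r(s)^N=f(s)$.

The function $r$ has a pole of order $q^2(q+1)(q^2+1)$ at $0$, a pole of order $q+1$ at $\infty$, no other poles, and $r(1)=-1$. Hence the poles of $f$ are $1$, $\infty$ and $0$, of orders $q+1$, $(q+1)q^4$ and $(q+1)q^8$, respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iD4}]
For $\chi\in T$ we have $\chi x(t)\chi^{-1}=x(\chi(\theta_0)t)$. So $T$ acts on the $G^F$-torsor of Section \ref{slang} by
$$
  \chi:(t,g)\longmapsto(\chi(\theta_0)t,\>\chi g),
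$$
and this action commutes with that of $G^F$. The automorphism $(t,g)\mapsto(\chi(\theta_0)t,\chi g\chi^{-1})$ fixes $(0,1)$, and so preserves $X$. Thus $T$ normalises $\Gamma$, and $\Gamma T$ is a subgroup of $G^F$.

By Proposition \ref{formula}, $|\Gamma|N=[k(X):k(t^N)]\ge\deg f$, in other words
$$
  |\Gamma|\ge(q+1)(q^4+q^2+1)>4N.
$$
On the other hand, in Kleidman's list of the maximal subgroups of $\tD(q)$ \cite{Kle}, the only ones of order divisible by $N$ are the normalisers of the cyclic tori of order $N$, and these have order $4N$.\footnote{If $q=p^a$, a primitive prime divisor of $p^{12a}-1$ divides $N$, but does not divide the order of any other group in the list.} Therefore $\Gamma T=G^F$. It follows that $\Gamma$ is a non-trivial normal subgroup of the simple group $G^F$, so $\Gamma=G^F$.

Thus $X$ is the whole torsor, and $k(X)/k(t^N)$ is Galois with group $G^F\times T$. The function $s$ is $T$-invariant, because $\theta_4+\eta_{-1}=\theta_2+\theta_5$. Hence
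$$
  k(t^N)\subsetneq k(s)\subset k(X)^T.
$$
The extension $k(X)^T/k(t^N)$ is Galois with simple group $G^F$, so it is the Galois closure of $k(s)/k(t^N)$. This shows that $\Mon(f)\simeq\tD(q)$. Finally, $X\to\A^1$ is \'etale and $t\mapsto t^N$ is branched only over $0$ and $\infty$, so $f$ has no other branch points.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two examples}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\label{sex}

We end with the smallest cases of Theorems \ref{iG2} and \ref{iD4}, where the branching can be checked by hand.

\subsection*{$G_2(3)$ in degree $364$}

For $q=3$, Theorem \ref{iG2} gives the function
$$
  f(x)=-\,\frac{x^{364}+x^{355}+x^{112}+x^{109}+x^{28}+x^{27}+1}{x^4(x+1)^{36}}\in\F_3(x).
$$
Its poles $0$, $-1$ and $\infty$ have orders $4$, $36$ and $324$. Its derivative is
$$
  f'(x)=\frac1{x^5(x+1)^9},
$$
which confirms that it has no finite branch point.

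\subsection*{$\tD(2)$ in degree $819$}

For $q=2$, Theorem \ref{iD4} gives the function
$$
  f(s)=\frac{h(s)^{13}}{s^{768}(s+1)^3}\in\F_2(s),\qquad
  h(s)=s^{61}+s^{52}(s+1)^{11}+(s+1)^{47}.
$$
Its poles $1$, $\infty$ and $0$ have orders $3$, $48$ and $768$. We have $(s+1)h'+h=s^{60}$, so $h$ is separable and
$$
  f'(s)=\frac{h(s)^{12}}{s^{708}(s+1)^4}.
$$
The only finite branch point is therefore $0$. Above it lie $63$ points, each with ramification index $13=|T|$.

\end{document}
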